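# Restabilization of Dressed Bose-Einstein Condensates in a Harmonic Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the upper dressed state of two linearly coupled condensates in a one-dimensional harmonic trap, keeping the exact density profile. For large nonlinearity $\eta$ we prove that it is unstable at every coupling $g$ up to an asymptotically sharp threshold $g_*=\eta^2/8\pi^2$, and we obtain its growth rate uniformly in $g$. Beyond the threshold the trap restores spectral stability for an asymptotic fraction $1-\sqrt{g_*/g}$ of the couplings. The growth rate in the remaining bands is found in closed form.

## I. Introduction

A linear coupling between two condensates produces a lower and an upper dressed state. Collisions can transfer pairs of atoms from the upper state to the lower one, turning the coupling energy into motion. The lifetime of the upper state depends on whether this process grows exponentially.

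Goldstein, Wright and Meystre [1] posed this question for a trapped condensate dressed by a cavity photon. Replacing the density by its central value, they predicted an instability for every coupling $g>1/4$ in trap units, with a rate that saturates at the chemical potential. Related instabilities have since been studied in elongated and annular Josephson junctions and in Rabi-coupled gases [2–5]. The closest work on the role of the trap is that of Montgomery *et al.* [6]. They found unstable bands and stable windows numerically for two coupled disks at moderate nonlinearity, and traced the bands to the levels of the ideal gas. Similar resonances occur in spinor condensates [7]. To our knowledge, it has not been determined at what coupling a strongly nonlinear trapped system regains stability, or how wide the stable windows then are.

The present paper answers both questions and gives the growth rate on either side of the threshold. We reduce the excitation problem to the repeated passage of a pair through the condensate, which acts as a pulse of area $r$. The value $r=\pi/2$ is the familiar threshold of mirrorless parametric oscillation [8], which has a matter-wave counterpart [9]. It is also the soliton threshold of the Zakharov-Shabat problem [10]. What is new here is the controlled reduction of the trapped problem to that setting, the resulting stability diagram, and the proof that all frequencies are real for most couplings in the windows.

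Section II sets up the model. Section III derives the pulse description, solves it on both sides of the threshold, and compares the outcome with Ref. [1]. Section IV concludes. Two appendices treat high-frequency modes and couplings far below threshold.

## II. Physical Model

### A. Coupled-condensate equations

We start from the scaled equations of Ref. [1],

$$
i\dot\phi_{10}=H_L\phi_{10}+g\phi_{01}+\eta|\phi_{10}|^2\phi_{10},\qquad H_L=-\partial_\xi^2+\tfrac14\xi^2, \tag{1}
$$

together with the same equation for $10\leftrightarrow01$. Here $g,\eta>0$ and the total norm is one.

Their interpretation needs some care. In the pointlike cavity Hamiltonian of Ref. [1], the light enters through a term proportional to $\hat N(a_1+a_2)^\dagger(a_1+a_2)$, where $\hat N$ is the atom number and $a_{1,2}$ are the mode operators. At fixed atom number this term does not act on the atomic motion, so in that setting the instability is a product of the Hartree closure. Equations (1) are, however, the standard mean-field equations of two tunnel-coupled cigars [2,5], after a sign change of one component. The state studied below is then the $\pi$ state. All our results are statements about Eqs. (1).

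### B. Dressed BECs

The upper, in-phase state is $\phi_{10}=\phi_{01}=e^{-i(\mu+g)\tau}\theta(\xi)$, where $\theta$ is the positive ground state of

$$
(H_L+W)\theta=\mu\theta,\qquad W=\eta\theta^2,\qquad \int W\,d\xi=\eta/2. \tag{2}
$$

The function $\theta$ is even and decreases with $|\xi|$. Neither $W$ nor $\mu>1/2$ depends on $g$. We shall use the bounds

$$
W\le\min(\mu,\tfrac12\eta\sqrt\mu),\qquad W\le\min(\mu,\eta)\,e^{-(\xi^2-16\mu)/4}\quad\text{for }|\xi|\ge4\sqrt\mu. \tag{3}
$$

The first follows from $\theta''(0)\le0$ and $\theta(0)^2\le\|\theta\|\,\|\theta'\|$. The second follows by comparing $\theta$ with the supersolution $e^{-\xi^2/8}$ and using $2|\xi|W(\xi)\le\eta/2$.

We also use the rigorous Thomas-Fermi limit [11]. As $\mu\to\infty$, or equivalently $\eta\to\infty$,

$$
W(2\sqrt\mu\,x)/\mu\to(1-x^2)_+\ \text{ uniformly in }x,\qquad \eta\sim\tfrac{16}{3}\mu^{3/2}. \tag{4}
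$$

By Eq. (3) the convergence also holds in $L^1$.

### C. Elementary excitations

Perturbations that are equal in the two components are those of a single ground state, and have real frequencies. For opposite perturbations $\pm(ue^{-i\omega\tau}+v^*e^{i\omega^*\tau})$, the vector $\Psi=(u,v)$ obeys

$$
K\Psi=\omega\sigma_z\Psi,\qquad K=H_L-E+W(2+\sigma_x),\qquad E=\mu+2g, \tag{5}
$$

with Pauli matrices $\sigma_{x,z}$. We write $\omega=\alpha+i\beta$ and define the growth rate $\Gamma=\sup\beta$. The spectrum is discrete and symmetric under $\omega\to-\omega$ and $\omega\to\omega^*$. We may therefore take $\alpha,\beta\ge0$, and $\Psi$ of definite parity $s=\pm1$.

We call such a mode *neutral* if $\|u\|=\|v\|$. Since $\langle\Psi,K\Psi\rangle=\omega(\|u\|^2-\|v\|^2)$ is real, every growing mode is neutral. So is the eigenvector of a Jordan block, as usual in Krein theory [12]. Excluding neutral modes thus proves stability.

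For a growing mode, set $\|u\|=\|v\|=1$ and $J_\pm=\int W|u\pm v|^2d\xi$, so that $J_++J_-\le4\mu$. The identity $\langle\Psi,K\Psi\rangle=0$ and the inequality $H_L+W\ge\mu$ give $J_+\le4g$. Also $\beta=\mathrm{Im}\langle u,Wv\rangle\le\frac12\sqrt{J_+J_-}$. Hence for all parameters

$$
\Gamma\le\Gamma_0\equiv\sqrt{\mu^2-d^2},\qquad d=(\mu-2g)_+. \tag{6}
$$

This $\Gamma_0$ is, to leading order, the constant-density rate of Ref. [1].

## III. Stability of Dressed Bose-Einstein Condensates

### A. Transit of a pair through the condensate

An atom of energy $E\gg\mu$ crosses the condensate with speed $2\sqrt E$. This suggests the pulse area $r$ and half-period phase $\Phi$,

$$
r=\frac{\eta}{4\sqrt E}=\frac\pi2\sqrt{\frac{2g_*}{E}},\qquad \Phi=\pi\left(E-\tfrac12\right)-2r,\qquad g_*=\frac{\eta^2}{8\pi^2}. \tag{7}
$$

In this subsection $E\to\infty$ with $r$ bounded, so that $\mu=O(E^{1/3})$. All estimates are uniform in $\eta$, which may stay fixed or grow. The letter $C$ denotes constants, and $O(E^{-\infty})$ means $O(E^{-N})$ for every $N$.

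Appendix A shows that neutral modes with $\alpha\ge E^{3/4}$ have $\beta=O(E^{-\infty})$. They can occur only for $E$ in an exceptional set $\mathcal E(\eta)$, whose measure in $[M,M+1]$ is $O(M^{-\infty})$. It remains to consider $\alpha\le E^{3/4}$ and $\beta\le CE^{1/3}$.

Let $\lambda_{1,2}=E\pm\omega$, and let $\chi_j$ be the parabolic cylinder function that solves $H_L\chi_j=\lambda_j\chi_j$ and decays at $+\infty$. It can be normalized [13] so that $\chi_j(0)=2\cos\vartheta_j$ and $\chi_j'(0)=2\kappa_j\sin\vartheta_j$, where

$$
\vartheta_j=\frac\pi2\left(\lambda_j-\tfrac12\right),\qquad 
\kappa_j=\sqrt2\,\frac{\Gamma_{\rm E}(\lambda_j/2+3/4)}{\Gamma_{\rm E}(\lambda_j/2+1/4)}=\sqrt{\lambda_j}\,[1+O(E^{-1})]
$$

and $\Gamma_{\rm E}$ is Euler's gamma function. On the half line, Green's identity gives $\mathrm{Im}\lambda_j\,\|\chi_j\|^2=\mathrm{Im}[\chi_j'(0)\chi_j(0)^*]$. Since $\mathrm{Im}\,\kappa_j=O(\beta/\sqrt E)$,

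$$
\|\chi_j\|^2=2\sqrt E\;\frac{\sinh\pi\beta}{\beta}\,[1+o(1)]. \tag{8}
$$

This extends to $\beta=0$ by continuity.

Let $e_j^\pm$ solve the same equation with value $1$ and slope $\pm i\kappa_j$ at the origin. Then, exactly,

$$
\chi_j=e^{-i\vartheta_j}e_j^++e^{i\vartheta_j}e_j^-,\qquad e_j^+(-\xi)=e_j^-(\xi).
$$

Set $\xi_c=4\sqrt\mu+E^{1/6}$, $p_j=(\lambda_j-\xi^2/4)^{1/2}$ and $I_j=\int_0^\xi p_j$. On $|\xi|\le\xi_c$ the imaginary parts of $I_j$ are bounded, and the WKB error is controlled by $\int|p_j'/p_j|=O(E^{-2/3})$. Using also $p_1-p_2=2\omega/(p_1+p_2)$, we have there

$$
e_j^\pm=e^{\pm iI_j}+O(E^{-2/3}),\qquad I_1-I_2=\omega\xi/\sqrt E+O(E^{-1/12}). \tag{9}
$$

We now vary the constants, writing $u=a_+e_1^++a_-e_1^-$ and $v=b_+e_2^++b_-e_2^-$. Equation (5) becomes

$$
a_\pm'=\pm\frac{W(2u+v)e_1^\mp}{2i\kappa_1},\qquad b_\pm'=\pm\frac{W(2v+u)e_2^\mp}{2i\kappa_2}. \tag{10}
$$

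The coefficients have $L^1$ norm $O(r)$ on $[-\xi_c,\xi_c]$. The size of the amplitude vector therefore changes by at most a bounded factor there.

Terms that couple a $+$ amplitude to a $-$ amplitude carry a phase $e^{\mp i(I_j+I_k)}$, up to the error in Eq. (9). We integrate them by parts and use $\int|W'|=2W(0)$. Their integrals over any subinterval are then at most $CW(0)/E$ times the size of the amplitudes. By Eq. (3), $W(0)/E=O(r\sqrt{\mu/E})=o(r)$.

In the remaining terms we insert Eq. (9) and introduce the time of flight $t=\xi/(2\sqrt E)$. The common factor $\exp(-2i\int W dt)$ can be removed from $(a_+,b_+)$. By Gronwall's inequality, what is left follows the Zakharov-Shabat system

$$
\frac{da}{dt}=-iWe^{-2i\omega t}b,\qquad \frac{db}{dt}=-iWe^{2i\omega t}a, \tag{11}
$$

with an error of $o(r)$ times the size of the amplitudes. Let $S(\omega)$ be its propagator from $-t_c$ to $t_c$, where $t_c=\xi_c/(2\sqrt E)=O(E^{-1/3})$. The area $\int_{-t_c}^{t_c}Wdt$ is at most $r$ and equals $r+o(r)$.

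Next we impose decay at $+\infty$. Replacing $W$ by $\tilde W=W1_{\xi>\xi_c}$ changes neither the solution beyond $\xi_c$ nor its amplitudes at $\xi_c$, and makes the amplitudes constant on $[0,\xi_c]$. By Eq. (3), $\sup\tilde W=r\,O(E^{-\infty})$.

Let $R_j$ be the half-line resolvent of $H_L$ at $\lambda_j$. We choose the Dirichlet or the Neumann condition so that $\mathrm{Re}\,\lambda_j$ is at least $1/2$ from the spectrum, which gives $\|R_j\|\le2$. The decaying solutions of the modified problem are exactly those of

$$
\tilde\Psi=(c_1\chi_1,c_2\chi_2)-\mathrm{diag}(R_1,R_2)\,\tilde W(2+\sigma_x)\tilde\Psi .
$$

A Neumann series gives one solution for each $\mathbf c=(c_1,c_2)$. By Eq. (8), the correction has $L^2$ norm $rY\,O(E^{-\infty})$, where $Y=e^{\pi\beta/2}|\mathbf c|$. It solves the free equation on $[0,1]$, so its value and slope at the origin obey the same bound. Thus

$$
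a_\pm(\xi_c)=c_1e^{\mp i\vartheta_1}+o(r)Y,\qquad b_\pm(\xi_c)=c_2e^{\mp i\vartheta_2}+o(r)Y. \tag{12}
$$

For a mode of parity $s$ we have $(a_+,b_+)(-\xi_c)=s\,(a_-,b_-)(\xi_c)$. Combining this with Eqs. (11) and (12) gives the quantization condition

$$
S(\omega)\,e^{i\pi\omega\sigma_z/2}\mathbf c=s\,e^{-i\Phi}e^{-i\pi\omega\sigma_z/2}\mathbf c+o(r)Y. \tag{13}
$$

If $\beta\to\infty$ along a sequence of modes, the vector $e^{i\pi\omega\sigma_z/2}\mathbf c/Y$ loses its first component, while the right side divided by $Y$ loses its second. Since $S$ is bounded, $|c_2|/|\mathbf c|$ stays away from zero. Consequently

$$
\beta\to\infty\quad\text{implies}\quad S_{22}(\omega)\to0. \tag{14}
$$

To construct modes, take $\omega=i\beta$ and $c_1=c_2^*=c$. Then $v=u^*$ and $b_+=a_-^*$. The parity condition is $a_+(0)-s\,a_-(0)=0$, and its left side is real-linear in $c$:

$$
a_+(0)-s\,a_-(0)=P(\beta)c+Q(\beta)c^*. \tag{15}
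$$

The coefficients are continuous in $\beta$. An exact mode exists wherever $|P|=|Q|$, so it suffices to find a sign change of $|P|-|Q|$.

### B. Strong coupling, $r<\pi/2$

Fix $0<\epsilon<1$, assume $(1+2\epsilon)r\le\pi/2$, and put $r_\pm=(1\pm\epsilon)r$.

We first need a quantitative form of the area bound of Ref. [10]. Take the solution of Eq. (11) that starts from $(0,1)$, and let $\rho=ae^{2i\omega t}/b$. Then

$$
\frac{d\rho}{dt}=2i\omega\rho-iW(1-\rho^2),\qquad \frac{db}{dt}=-iW\rho\,b .
$$

For $\beta\ge0$ the first equation gives $|\rho|\le\tan\int_{-t_c}^tW$. Integrating the second gives

$$
|S_{22}(\omega)|\ge\cos r. \tag{16}
$$

By Eq. (14), $\beta$ is therefore bounded. It follows that $S(\omega)=S(\alpha)+o(r)$. The matrix $S(\alpha)$ lies in SU(2), so Eq. (16) gives $|S_{12}(\alpha)|\le\sin r$.

Now consider a neutral mode. The interval $[0,\xi_c]$ contributes only $O(\xi_c)Y^2=o(\sqrt E)Y^2$ to its squared norm. Equation (8) then shows that $|c_1|/|c_2|\to1$.

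Any SU(2) relation $\mathbf y'=S\mathbf y$ implies $y_1'y_2^*-y_2'^*y_1=S_{12}|\mathbf y|^2$. Applied to Eq. (13), this yields

$$
2|c_1c_2|\sqrt{\cosh^2\pi\beta-\cos^2\Phi}\le[\sin r+o(r)]\left(e^{-\pi\beta}|c_1|^2+e^{\pi\beta}|c_2|^2\right).
$$

For large $E$, every neutral mode with $\alpha\le E^{3/4}$ must therefore satisfy

$$
|\cos\Phi|>\cosh(\pi\beta)\cos r_+. \tag{17}
$$

This restriction is sharp. For bounded $\beta$ and $\alpha=0$, the propagator of $(a_+,b_+)$ from $\xi_c$ back to the origin is $e^{ir}e^{ir\sigma_x/2}+o(r)$. With $\vartheta=(\Phi+i\pi\beta)/2$, Eqs. (12) and (15) give

$$
P=\cos\tfrac r2\,(e^{-i\vartheta}-se^{i\vartheta})+o(r),\qquad Q=i\sin\tfrac r2\,(e^{-i\vartheta^*}+se^{i\vartheta^*})+o(r).
$$

Define

$$
\gamma(\varrho)=\frac1\pi\,\mathrm{arccosh}\,\max\left\{1,\frac{|\cos\Phi|}{\cos\varrho}\right\}. \tag{18}
$$

Suppose that $\gamma(r_-)>0$, and choose $s=\mathrm{sgn}\cos\Phi$. At $\beta=\gamma(r_\pm)$ one finds

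$$
|P|-|Q|=\pm2\sqrt{\cosh\pi\beta}\,\sin(\epsilon r/2)+o(r).
$$

There is thus a purely imaginary frequency between $i\gamma(r_-)$ and $i\gamma(r_+)$. Together with Eq. (17) and Appendix A, this proves our first result.

*Given $\epsilon$ and $N$, there is an $E_0$ such that, for all $\eta,g>0$ with $E\ge E_0$ and $(1+2\epsilon)r\le\pi/2$,*

$$
\gamma(r_-)\le\Gamma\le\max\{\gamma(r_+),E^{-N}\}. \tag{19}
$$

*If also $|\cos\Phi|\le\cos r_+$ and $E\notin\mathcal E(\eta)$, then every frequency of Eq. (5) is real and there are no Jordan blocks.*

### C. Thomas-Fermi limit, $\eta\to\infty$

For larger areas the growth rate is governed by the scalar problem

$$
\frac{d\psi}{dx}=\frac{3r}{4}\left(1-x^2-z\sin2\psi\right),\qquad\psi(-1)=0, \tag{20}
$$

with a parameter $z\ge0$. On $(-1,1)$, $\psi$ crosses multiples of $\pi/2$ only upward. Whenever $\psi(1)\le\pi/2$ we thus have $\sin2\psi>0$ inside the interval, and differentiating Eq. (20) gives $\partial_z\psi(1)<0$. Moreover, $\psi(1)=r$ at $z=0$, and $\psi(1)\le\pi/4$ at $z=1$.

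For $r>\pi/2$ there is consequently a unique, simple root $z=G(r)\in(0,1)$ of $\psi(1)=\pi/2$. We set $G=0$ for $r\le\pi/2$. Then $G$ is continuous, and $\psi(1)<\pi/2$ for all $z>G$. Integrating Eq. (20) over $x^2\le1-G$ gives $r(1-G)^{3/2}\le\pi/2$, that is,

$$
1-(\pi/2r)^{2/3}\le G(r)<1. \tag{21}
$$

Consider any sequence with $\eta\to\infty$, and pass to a subsequence on which $r\to r_\infty\in[0,\infty]$. If $r_\infty<\pi/2$, Eq. (19) gives $\Gamma=o(\mu)$. If $r_\infty=\infty$, Appendix B gives $\Gamma=\Gamma_0+o(\mu)$.

In the remaining case Sec. III A applies, and $\Gamma_0=\mu$ eventually. Iterating Eq. (11) gives

$$
S_{22}=\sum_{n\ge0}(-1)^n\!\!\int_{t_1<\dots<t_{2n}}\!\!\exp\Big[2i\omega\sum_{j=1}^n(t_{2j}-t_{2j-1})\Big]\prod_{k=1}^{2n}W\,dt_k .
$$

The exponentials have modulus at most one. By Eq. (4), $Wdt\to\frac34r_\infty(1-x^2)_+dx$ in $L^1$, and $\mu t\to\frac34r_\infty x$. Hence $S_{22}(\mu\zeta)$ converges to the corresponding coefficient $\Sigma(\zeta)$ of a parabolic pulse. The convergence is uniform on $\mathrm{Im}\,\zeta\ge0$, and $\Sigma\to1$ at infinity by the Riemann-Lebesgue lemma.

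Klaus and Shaw [10] proved the following. If a pulse is nonnegative, bounded, integrable, piecewise smooth, and has a single lobe, then all nonreal Zakharov-Shabat eigenvalues are purely imaginary. In the upper half plane these eigenvalues are the zeros of $\Sigma$.

For $\zeta=iz$, the substitution $(ae^{2i\omega t},b)=A(-i\sin\psi,\cos\psi)$ with $A>0$ turns the limiting Eq. (11) into Eq. (20). So $\Sigma(iz)$ has the sign of $\cos\psi(1)$, and $\Sigma$ has no zero with $\mathrm{Im}\,\zeta>G(r_\infty)$. Equation (14) and Appendix A now give $\limsup\Gamma/\mu\le G(r_\infty)$.

For the converse, let $r_\infty>\pi/2$ and $\omega=iz\mu$ with $z>0$. By Eq. (12), $a_-(\xi_c)$ is negligible compared with $a_+(\xi_c)$. Let $(a,b)$ solve Eq. (11) with value $(1,0)$ at $t_c$, so that $a$ is real and $b$ is imaginary. Since $W$ is even, $(-b(-t),a(-t))$ is the solution that starts from $(0,1)$. Equating their Wronskians at $0$ and $t_c$ gives $S_{22}=|a(0)|^2-|b(0)|^2$. Therefore

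$$
e^{-\pi\beta}\left(|P|^2-|Q|^2\right)=|a(0)|^2-|b(0)|^2+o(1)=\Sigma(iz)+o(1).
$$

The limit changes sign at $z=G(r_\infty)$, so there are exact modes with $\beta/\mu\to G(r_\infty)$. Since the sequence was arbitrary, we obtain our second result.

*As $\eta\to\infty$, uniformly over all $g>0$,*

$$
\Gamma=G(r)\sqrt{\mu^2-(\mu-2g)_+^2}+o(\mu). \tag{22}
$$

### D. Stability diagram

Fix $\epsilon>0$ and let $\eta$ be large. Since $\mu=o(g_*)$, Eqs. (21) and (22) give $\Gamma>0$ throughout $\mu/2\le g\le(1-\epsilon)g_*$. Appendix B shows that $\Gamma>0$ for $0<g\le\mu/2$ as well. There is thus no stable window, however narrow, below $(1-\epsilon)g_*$.

Now let $g\to\infty$ with $g\ge(1+\epsilon)g_*$ and $\eta$ bounded away from zero. When $g$ increases by $1/2$, the phase $\Phi$ advances by $\pi+O(r/E)$ and $r$ changes by $O(r/E)$. By Sec. III B, whose tolerance may be taken arbitrarily small, the state is unstable where $|\cos\Phi|>\cos r_-$. It is stable where $|\cos\Phi|\le\cos r_+$, outside a set of measure $o(r)$. The unstable fraction of the interval is therefore $(2r/\pi)[1+o(1)]$. We arrive at the main conclusion:

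$$
\inf\{g>0:\Gamma=0\}=\frac{\eta^2}{8\pi^2}\,[1+o(1)]\qquad(\eta\to\infty), \tag{23}
$$

$$
\text{unstable fraction of }\left[g,g+\tfrac12\right]=\sqrt{g_*/g}\;[1+o(1)]. \tag{24}
$$

These results delimit the constant-density theory of Ref. [1]. Its rate is correct to leading order for $g\ll g_*$. Its lower threshold $g=1/4$ is absent, and so is its plateau at large $g$. At fixed $\eta$, Eq. (19) shows that the peak growth rate instead decays as $\eta/(4\pi\sqrt{2g})$, while the stable couplings have asymptotic density one.

As an example, the value $\eta=80$ used in Ref. [1] gives the leading-order threshold $g_*\approx81$. The instability simulated there, at $g=7.29$, lies far below it. At $g=4g_*$, Eq. (24) predicts that half of the couplings are stable.

## IV. Conclusion and outlook

The upper dressed state of a trapped condensate decays in two distinct ways. Below $g_*$, a single crossing of the cloud provides enough feedback for pair creation to run away, at the rate (22). Above $g_*$, the trap must return the pairs with the right phase. Growth is then confined, apart from exceptional couplings, to the bands $|\cos\Phi|\gtrsim\cos r$, and its rate is of the order of the trap frequency or less.

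The results concern linearized dynamics and are asymptotic, without explicit error constants. We have not decided which couplings in the exceptional set are actually unstable. Natural next steps are the nonlinear lifetime inside the windows, collisions between the components, and pancake geometries.

## Appendix A: High-frequency modes

Fix $\eta$, and let $E\in[M,M+1]$ with $M$ a large integer and $r$ bounded. Put $\Omega=M^{3/4}$ and $\ell=M^{7/10}$. Let $q_n$ be the normalized eigenfunctions of $H_L$.

We first show that $W$ couples only nearby levels. We have

$$
|\xi^a\partial^b\sqrt W|\le C_{ab}\,\mu^{(1+a+b)/2}.
$$

For $b=0$ this follows from Eq. (3), and for $b=2$ from Eq. (2). Interpolation on intervals of length $\mu^{-1/2}$ gives $b=1$, and differentiating Eq. (2) gives the rest. Hence $|\xi^aW^{(b)}|\le C_{ab}\mu^{1+(a+b)/2}$.

By induction, the $k$-fold commutator of $H_L$ with $W$ is a linear combination of terms $\xi^aW^{(b)}\partial^l$ with $l\le k$ and $a+b+l\le2k$. Since $\|\partial^lq_n\|\le C_l(n+1)^{l/2}$, we obtain for $n\le2M$

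$$
\sum_m(m-n)^{2k}|\langle q_m,Wq_n\rangle|^2\le C_k\,\mu^2(\mu E)^k. \tag{A1}
$$

Here $\mu E/\ell^2=O(E^{-1/15})$. The block of $W$ between two sets of levels separated by at least $\ell$, one of them below $2M$, therefore has norm $O(E^{-\infty})$.

Consider a neutral mode with $\|u\|=\|v\|=1$ and $\alpha\ge\Omega$. Pairing the second row of Eq. (5) with $v$ gives $\alpha\le E+\mu$. Let $\Pi_h$ project on the levels $|n-M|<h$. For $h\le\Omega/2$ we have $|H_L-E-\omega\sigma_z|\ge\Omega/3$ on its range, so

$$
\|\Pi_h\Psi\|\le\frac{9\mu}{\Omega}\|\Pi_{h+\ell}\Psi\|+O(E^{-\infty}).
$$

Since $\mu/\Omega=O(E^{-5/12})$ and $\Omega/\ell\to\infty$, iteration gives $\|\Pi_{\Omega/4}\Psi\|=O(E^{-\infty})$.

Let $\Pi^\pm$ project on the levels $\pm(n-M)\ge\Omega/4$, and define $K_\pm=\pm\Pi^\pm K\Pi^\pm$ on their ranges. Both operators are at least $\Omega/4-1-3\mu\ge1$. The preceding estimates give

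$$
(K_\pm\mp\omega\sigma_z)\Pi^\pm\Psi=O(E^{-\infty}). \tag{A2}
$$

Equation (5) also gives $\|\Pi^-u\|+\|\Pi^+v\|=O(\mu/\Omega)$. Neutrality thus forces *both* vectors $\Pi^\pm\Psi$ to have norm at least $1/2$.

The operators $T_\pm=\pm K_\pm^{-1/2}\sigma_zK_\pm^{-1/2}$ are compact and self-adjoint. By Eq. (A2), each has an eigenvalue within $O(E^{-\infty})$ of $1/\omega$. Write their positive eigenvalues in decreasing order as $1/\omega_j^\pm$. Then for some $j$ and $k$,

$$
|\omega-\omega_j^+|+|\omega-\omega_k^-|=O(E^{-\infty}). \tag{A3}
$$

In particular, $\beta=O(E^{-\infty})$.

The min-max principle gives

$$
\omega_j^\pm=\min_X\max_{0\ne F\in X}\frac{\langle F,K_\pm F\rangle}{\pm\langle F,\sigma_zF\rangle},
$$

where $X$ runs over $j$-dimensional subspaces on which the denominator is positive. That denominator is at most $\|F\|^2$. So $\omega_j^+$ is at least the $j$th eigenvalue of $K_+$, while $K_-$ has dimension $O(M)$. Only $O(M^2)$ pairs $(j,k)$ can therefore occur in Eq. (A3).

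The projections do not depend on $E$ within $[M,M+1]$. Raising $E$ by $\delta$ lowers $K_+$ and raises $K_-$ by $\delta$, so each difference $\omega_j^+-\omega_k^-$ falls by at least $2\delta$. Each pair can thus satisfy Eq. (A3) only on an interval of length $O(M^{-\infty})$. The union of these intervals defines $\mathcal E(\eta)\cap[M,M+1]$, and has measure $O(M^{-\infty})$.

## Appendix B: Couplings far below threshold

Here $\eta\to\infty$. For $\omega=i\beta$ and $v=u^*$, Eq. (5) says that $(\mathrm{Re}\,u,\mathrm{Im}\,u)$ is a null vector of the real self-adjoint operator

$$
D(\beta)=\begin{pmatrix}L_+-2g&\beta\\ \beta&2g-L_-\end{pmatrix}=D_0+W,\qquad D_0=(H_L+2W-E)\sigma_z+\beta\sigma_x .
$$

Here $L_-=H_L+W-\mu\ge0$ and $L_+=L_-+2W$. Note that $\|D_0^{-1}\|\le1/\beta$.

### 1. Growth rate for $r\to\infty$

The Birman-Schwinger operator $B(\beta)=-W^{1/2}D_0^{-1}W^{1/2}$ is compact, self-adjoint and continuous in $\beta>0$. It tends to zero as $\beta\to\infty$. If its top eigenvalue exceeds $1$ at some $\beta$, it equals $1$ at a larger value, where $D$ has a null vector. In that case $\Gamma>\beta$.

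Fix $\epsilon>0$. We show that eventually $\Gamma\ge\Gamma_0-2\epsilon\mu$, and may assume $\Gamma_0\ge2\epsilon\mu$. Take $\beta=\Gamma_0-\epsilon\mu$, so that

$$
\Lambda\equiv\sqrt{d^2+\beta^2}\le\mu\sqrt{1-3\epsilon^2}.
$$

Let $f$ be a normalized smooth bump of width $\sqrt{\mu/r}$ at the origin, multiplied by $e^{ip\xi}$ with $p^2=(2g-\mu)_+$. On its support $W=\mu+o(\mu)$ and $\xi^2=o(\mu)$. Since $p\le\sqrt E=O(\mu^{3/2}/r)$ and $r=O(\mu)$, derivatives of the bump contribute $O(\mu/\sqrt r)+O(1)$. Hence

$$
\|(H_L+2W-E-d)f\|=o(\mu).
$$

Let $F=f\mathbf n$, where $\mathbf n$ is a unit eigenvector of $d\sigma_z+\beta\sigma_x$ with eigenvalue $-\Lambda$. Then $\|(D_0+\Lambda)F\|=o(\mu)$, and so $-\langle F,D_0^{-1}F\rangle=[1+o(1)]/\Lambda$. The Rayleigh quotient of $B$ at $W^{-1/2}F$ is $[1+o(1)]\mu/\Lambda>1$. Together with Eq. (6), this proves $\Gamma=\Gamma_0+o(\mu)$.

### 2. Instability for all $0<2g\le\mu$

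Let $l_0^\pm<l_1^\pm<\cdots$ be the eigenvalues of $L_\pm$. We use a criterion of the Jones-Grillakis type [14]: if $l_k^-<2g<l_k^+$ for some $k$, then $\Gamma>0$.

To verify it, put $\delta=\min(2g-l_k^-,\,l_k^+-2g)$. Restrict both components of $D$ to the first $m>k$ eigenfunctions of $L_-$. At $\beta=0$ the resulting matrix has at least $m+1$ eigenvalues no smaller than $\delta$. For $\beta>\mu$ it has $m$ positive and $m$ negative eigenvalues. Eigenvalues move with speed at most one, so one of them vanishes at some $\beta_m\in[\delta,\mu]$. The normalized null vectors are bounded in the graph norm of $L_-$. As $m\to\infty$, a subsequence therefore converges to a null vector of $D(\beta)$ with $\beta\ge\delta$.

Suppose first that $1/3\le2g\le\mu$, and impose Dirichlet conditions at $\xi=\pm\sqrt\mu$. On the inner interval $\frac23\mu\le W\le\mu$ by Eqs. (3) and (4), so $L_+\ge\frac43\mu>2g$ there. The identity $\langle\theta h,L_-\theta h\rangle=\int\theta^2|h'|^2$ bounds the third inner eigenvalue of $L_-$ by $27\pi^2/(8\mu)$, which is below $1/3$ for large $\mu$.

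Let $n$ be the number of outer eigenvalues of $L_+$ not exceeding $2g$. Since $W>0$, $L_-$ has at least $n$ outer eigenvalues strictly below $2g$. Removing the two Dirichlet conditions adds between zero and two eigenvalues to each count. On the whole line, $L_-$ thus has at least $n+3$ eigenvalues below $2g$, and $L_+$ has at most $n+2$ up to $2g$. The criterion holds with $k=n+2$.

For $0<2g<1/3$ it suffices to show that $l_0^+\ge1/3$, because $l_0^-=0$. The Wronskian $q_0\theta'-q_0'\theta$ vanishes at $0$ and at $\infty$. Its derivative $(W-\mu+\frac12)q_0\theta$ is first positive and then negative, so the Wronskian is nonnegative for $\xi>0$. This gives

$$
\theta\le\theta-\xi\theta'\le(1+\xi^2/2)\,\theta .
$$

Differentiating Eq. (2) and using Eq. (4), we find for large $\mu$

$$
L_+(\theta-\xi\theta')=(4W+\xi^2-2\mu)\theta\ge\max(\mu,\xi^2-2\mu)\,\theta\ge\Big(\frac\mu2+\frac{\xi^2}6\Big)\theta\ge\tfrac13(\theta-\xi\theta').
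$$

Pairing this inequality with the positive ground state of $L_+$ yields $l_0^+\ge1/3$.
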